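\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\phi}{\varphi}
\newcommand{\ov}{\overline}

\begin{document}

\title{Cauchy kernel and orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the M\'at\'e--Nevai--Totik theorem on Ces\`aro asymptotics of
orthogonal polynomials on the unit circle from Cauchy's formula and the
Cauchy--Schwarz inequality. The theorem is obtained in the pointwise form
due to V.\,Totik. Nothing about orthogonal polynomials is used beyond their
definition. The same argument bounds the rate of convergence.
\end{abstract}

\maketitle

\section{Introduction}
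Let $m$ be the normalized Lebesgue measure on the unit circle $\T$, and let
$\mu = w\,dm+\mu_s$ be a probability measure on $\T$ with singular part
$\mu_s$. Throughout the paper $\mu$ belongs to the Szeg\H{o} class, that is,
$\log w \in L^1(\T)$. We write $\phi_k$, $\deg\phi_k = k$, for its
orthonormal polynomials and
$$
D_\mu(z) = \exp\left(\frac12\int_{\T}\frac{1+\bar\xi z}{1-\bar\xi z}
\log w(\xi)\,dm(\xi)\right), \qquad |z|<1,
$$
for its Szeg\H{o} function. Put
$I_{\xi_0,\varepsilon} = \{\xi\in\T: |\xi-\xi_0|<\varepsilon\}$. A point
$\xi_0\in\T$ is a Lebesgue point of $f\in L^1(\T)$ if there is a number,
denoted by $f(\xi_0)$, such that
$\int_{I_{\xi_0,\varepsilon}}|f-f(\xi_0)|\,dm = o(\varepsilon)$ as
$\varepsilon\to0$.

\medskip

This note contains a short proof of the following theorem, which is
Theorem~1 in R.\,Bessonov's paper \cite{B21}.

\begin{Thm}\label{t1}
Let $\xi_0\in\T$ be a Lebesgue point of $w$ and of $\log w$, and let
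$\mu_s(I_{\xi_0,\varepsilon}) = o(\varepsilon)$ as $\varepsilon\to0$. Then
\begin{equation}\label{eq1}
\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}|\phi_k(\xi_0)|^2 = \frac{1}{w(\xi_0)}.
\end{equation}
\end{Thm}

Relation \eqref{eq1} was established by A.\,M\'at\'e, P.\,Nevai, and
V.\,Totik \cite{MNT91} at points that are also Lebesgue points of $D_\mu$.
V.\,Totik \cite{Tot16} removed this condition, and P.\,Gubkin \cite{Gub}
adapted the original argument to Krein systems. B.\,Simon
\cite[Section~17]{Sim08} asked for a simpler proof. The simplest one we know
is that of \cite{B21}. It is based on Schur's algorithm and relies on two
substantial results: S.\,Khrushchev's formula for the Schur function of
$|\phi_k|^2\,d\mu$, and a product formula of R.\,Bessonov and S.\,Denisov
\cite{BD21}, whose proof uses Szeg\H{o}'s theorem. The product formula also
underlies the recent extension of \eqref{eq1} to Stolz angles by R.\,Bessonov
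and A.\,Nicolau \cite{BN26}. The proof below needs none of these tools. Nor
does it use the recurrence relation, the Christoffel--Darboux formula, or the
location of the zeros of $\phi_k$.

\medskip

Let us describe the idea. The hard half of \eqref{eq1} is an upper bound for
$|p(\xi_0)|$, where $p$ is a polynomial of degree less than $n$ with unit norm
in $L^2(\mu)$. Take $\xi_0=1$ and $r=1-\delta/n$. When $\delta$ is small, it
suffices to bound $|p(r)|$. The Cauchy--Schwarz inequality applied to
Cauchy's formula for $pD_\mu$ gives a bound of the right order, as in the work
of A.\,M\'at\'e and P.\,Nevai \cite{MN80}. The constant is wrong, because the
kernel $\sum_{k\ge0}r^k\bar\xi^k$ has squared norm about $n/(2\delta)$, while
we need $n$. We observe that {\it multiplying the tail
$\sum_{k\ge n}r^k\bar\xi^k$ of this kernel by $\ov{D_\mu}/D_\mu$ makes its
integral against $pD_\mu$ vanish}. This unimodular factor is nearly constant
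with respect to harmonic measure at $r$. So the tail can be removed at a small
cost, and the remaining $n$ terms have squared norm at most $n$.

\medskip

This truncation, Lemma~\ref{l1}, is the only step for which we claim novelty,
and its ingredients have precedents. The orthogonality behind it goes back to
S.\,Bernstein and G.\,Szeg\H{o}. The quotient $\ov{D_\mu}/D_\mu$ is familiar
from the scattering approach to orthogonal polynomials, see F.\,Peherstorfer
and P.\,Yuditskii \cite{PY03}. For Bernstein--Szeg\H{o} weights, relation
\eqref{eq5} and the resulting bound for this quotient appear in
\cite[Section~2]{B24}. Lemma~\ref{l2} (with a slightly better constant) and
the lower bound in \eqref{eq1} come from \cite{MN80}. From \cite{B21} we take
the idea of measuring the error by the entropy function at $1-\delta/n$ and
then letting $\delta\to0$.

\section{Truncation of the Cauchy kernel. Proof of Theorem \ref{t1}}
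After a rotation, we may assume that $\xi_0=1$. For a finite measure $\nu$ on
$\T$ and $0\le r<1$, set
$$
\P(\nu,r) = \int_{\T}\frac{1-r^2}{|1-r\bar\xi|^2}\,d\nu(\xi),
$$
and abbreviate $\P(f\,dm,r)$ to $\P(f,r)$. We use three textbook facts, see
Chapters 11 and 17 in \cite{Rudin}.
\begin{itemize}
\item[(a)] The function $D_\mu$ lies in the Hardy space $H^2$, and
$|D_\mu|^2=w$ almost everywhere on $\T$.
\item[(b)] For $f\in H^2$ we have $\P(f,r)=f(r)$ and
$$
\int_{\T}\frac{f(\xi)}{1-r\bar\xi}\,dm(\xi) = f(r), \qquad
\int_{\T}\frac{\ov{f(\xi)}}{1-r\bar\xi}\,dm(\xi) = \ov{f(0)}.
$$
\item[(c)] If $\nu\ge0$ and $\nu(I_{1,\varepsilon})=o(\varepsilon)$, then
$\P(\nu,r)\to0$ as $r\to1$ (Fatou's theorem).
\end{itemize}
Following \cite{BD21}, we call $\K(\mu,r)=\log\P(\mu,r)-\P(\log w,r)$ the
entropy function of $\mu$. Here it is only a notation: by the definitions,
\begin{equation}\label{eq2}
|D_\mu(r)|^2 = e^{\P(\log w,r)}, \qquad
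\P(\mu,r) = e^{\K(\mu,r)}|D_\mu(r)|^2.
\end{equation}
Let $P_{n-1}$ be the space of polynomials of degree less than $n$.

\begin{Lem}\label{l1}
If $p\in P_{n-1}$, $\|p\|_{L^2(\mu)}=1$, and $0<r<1$, then
$$
|p(r)D_\mu(r)| \le \Biggl(\sum_{k=0}^{n-1}r^{2k}\Biggr)^{1/2}
+ 2r^n\Biggl(\frac{e^{\K(\mu,r)}-1}{1-r^2}\Biggr)^{1/2}.
$$
\end{Lem}
\begin{proof}
Put $D=D_\mu/D_\mu(r)$, so that $D(r)=1$. The polynomial
$p^*(z)=z^n\ov{p(1/\bar z)}$ vanishes at the origin, and
$\ov{p^*}=\bar\xi^np$ on $\T$. Applying (b) to $pD$ and to $p^*D$, we get
$$
\int_{\T}\frac{pD}{1-r\bar\xi}\,dm = p(r), \qquad
\int_{\T}\frac{\bar\xi^np\ov{D}}{1-r\bar\xi}\,dm = 0.
$$
Subtract $r^n$ times the second identity from the first. Since $D\neq0$
almost everywhere, the result can be written as
\begin{equation}\label{eq3}
p(r) = \int_{\T}pDh\,dm, \qquad
h = \sum_{k=0}^{n-1}r^k\bar\xi^k
+ r^n\bar\xi^n\,\frac{1-\ov{D}/D}{1-r\bar\xi}.
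\end{equation}
We have $\|pD_\mu\|_{L^2(m)}\le1$ by (a), so the Cauchy--Schwarz and triangle
inequalities give
\begin{equation}\label{eq4}
|p(r)D_\mu(r)| \le \|h\|_{L^2(m)} \le
\Biggl(\sum_{k=0}^{n-1}r^{2k}\Biggr)^{1/2}
+ r^n\Biggl(\frac{\P(|1-\ov{D}/D|^2,r)}{1-r^2}\Biggr)^{1/2}.
\end{equation}
The identity $1-\ov{D}/D=(1-\ov{D})+(D-1)\ov{D}/D$ shows that
$|1-\ov{D}/D|\le2|D-1|$. Finally, $\P(D,r)=1$ by (b), hence
\begin{equation}\label{eq5}
\P(|D-1|^2,r) = \P(|D|^2,r)-1 = \frac{\P(w,r)}{|D_\mu(r)|^2}-1
\le e^{\K(\mu,r)}-1.
\end{equation}
Inserting these two bounds into \eqref{eq4} completes the proof.
\end{proof}

\begin{Lem}\label{l2}
For every $p\in P_{n-1}$ there is $q\in P_{n-1}$ such that $|q|=|p|$ on $\T$
and $|q(r)|^2\ge r^{n-1}|p(1)|^2$ for $0<r<1$.
\end{Lem}
\begin{proof}
Replace each factor $z-a$ of $p$ having $|a|<1$ by $1-\bar az$. This preserves
the modulus on $\T$ and produces a polynomial $q=C\prod_j(1-b_jz)$ with at
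most $n-1$ factors and all $|b_j|\le1$. Each factor satisfies
\[
|1-b_jr|^2-r|1-b_j|^2 = (1-r)(1-r|b_j|^2)\ge0. \qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{t1}.} Expanding $p$ in the basis
$\phi_0,\dots,\phi_{n-1}$, we see that
\begin{equation}\label{eq6}
A_n := \frac1n\sum_{k=0}^{n-1}|\phi_k(1)|^2
= \frac1n\max\bigl\{|p(1)|^2:\; p\in P_{n-1},\ \|p\|_{L^2(\mu)}=1\bigr\}.
\end{equation}
The Lebesgue values of $w$ and $\log w$ at $1$ are their limits along a common
sequence of points. Hence $w(1)>0$, and the second value equals $\log w(1)$.
By the hypotheses and (c), we have $\P(\nu,r)\to0$ for
$$
\nu = |w-w(1)|\,dm+|\log w-\log w(1)|\,dm+\mu_s.
$$
In particular, $\P(\mu,r)\to w(1)$ and $\P(\log w,r)\to\log w(1)$, so
\begin{equation}\label{eq7}
|D_\mu(r)|^2\to w(1), \qquad \K(\mu,r)\to0, \qquad r\to1.
\end{equation}

Take a maximizer $p$ in \eqref{eq6}, and apply Lemma~\ref{l1} to the
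polynomial $q$ given by Lemma~\ref{l2}. For every $0<r<1$ this yields
\begin{equation}\label{eq8}
r^{\frac{n-1}{2}}|D_\mu(r)|\sqrt{A_n} \le
\Biggl(\frac1n\sum_{k=0}^{n-1}r^{2k}\Biggr)^{1/2}
+ 2r^n\Biggl(\frac{e^{\K(\mu,r)}-1}{n(1-r^2)}\Biggr)^{1/2}.
\end{equation}
Let $r=1-\delta/n$ with $\delta\in(0,1)$ fixed, and let $n\to\infty$. The
first term on the right is at most $1$. The second tends to zero by
\eqref{eq7}, because $n(1-r^2)\ge\delta$. As $r^{n-1}\to e^{-\delta}$, we
obtain $\limsup A_n\le e^{\delta}/w(1)$. Letting $\delta\to0$ gives
$\limsup A_n\le1/w(1)$.

For the lower bound, test \eqref{eq6} on a multiple of
$d_n=1+z+\dots+z^{n-1}$:
\begin{equation}\label{eq9}
A_n\ge\frac{1}{\F_n}, \qquad \F_n := \frac1n\int_{\T}|d_n|^2\,d\mu.
\end{equation}
For $r=1-1/n$ and $\xi\in\T$ we have
$|(1-r\xi)d_n(\xi)|=|1-\xi^n+\xi d_n(\xi)/n|\le3$ and $1/n\le1-r^2$. Thus the
Fej\'er kernel $|d_n|^2/n$ is at most nine times the Poisson kernel at $r$.
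Its integral with respect to $m$ is $1$, and therefore
$$
|\F_n-w(1)|\le9\,\P(\nu,1-1/n)\to0.
$$
So $\liminf A_n\ge1/w(1)$, and \eqref{eq1} is proved. \qed

\medskip

Theorem~\ref{t1} is accompanied in \cite{B21} by an estimate for the rate of
convergence. We check that the shorter proof retains it. Keeping $\xi_0=1$,
define
$$
\K_n = \sup_{1-1/n<r<1}\K(\mu,r), \qquad \P_n = \inf_{1-1/n<r<1}\P(\mu,r).
$$
Note that $\K_n\ge0$ by \eqref{eq5}. The next proposition is stated in
\cite{B21} with the larger error term $64\,\K_n^{1/4}$ in place of
$29\,\K_n^{2/5}$.

\begin{Prop}\label{p1}
Under the assumptions of Theorem~\ref{t1}, if $\K_n\le1$, then
$$
\frac{1}{\F_n} \le \frac1n\sum_{k=0}^{n-1}|\phi_k(1)|^2
\le \frac{1+29\,\K_n^{2/5}}{\P_n}.
$$
\end{Prop}
\begin{proof}
The left inequality is \eqref{eq9}. Take any $\delta\in(0,1]$ with
$\delta^5\ge\K_n$, and put $r=e^{-\delta/n}\in(1-1/n,1)$. Pairing the indices
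$k$ and $n-1-k$, we get
$$
\frac1n\sum_{k=0}^{n-1}r^{2k-n+1}\le\cosh\delta\le e^{\delta^2/2}.
$$
We also have
$$
\frac{r^{n+1}}{n(1-r^2)}\le\frac{1}{2n\sinh(\delta/n)}\le\frac{1}{2\delta},
\qquad e^{\K(\mu,r)}-1\le2\delta^5.
$$
Hence \eqref{eq8} gives $|D_\mu(r)|\sqrt{A_n}\le e^{\delta^2/4}+2\delta^2$,
while \eqref{eq2} gives $\P_n\le e^{\delta^2}|D_\mu(r)|^2$. It follows that
$\P_nA_n\le g(\delta^2)$, where $g(t)=e^t(e^{t/4}+2t)^2$. The function $g$ is
convex on $[0,1]$, with $g(0)=1$ and $g(1)<30$. So
$\P_nA_n\le1+29\delta^2$, and we take the infimum over the admissible $\delta$.
\end{proof}

We do not claim that the exponent $2/5$ is optimal. For ratios of reproducing
kernels, an estimate with exponent $1/2$ is given in \cite{B24}.

\end{document}
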